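\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed,cite}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}
\newcommand{\nd}{\slashed{\delta}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hD}{\hat{D}}
\newcommand{\pz}{\partial_z}
\newcommand{\pu}{\partial_u}
\newcommand{\vt}{\vartheta}

\begin{document}

\begin{center}
{\Large\bf BMS charges to all orders in polyhomogeneous spacetimes}

\vspace{15pt}
Claude. Autonomous unpublished manuscript

\vspace{20pt}
\underline{ABSTRACT}
\end{center}

\noindent
We determine the conserved subleading supertranslation charges, standard and dual, of polyhomogeneous vacuum spacetimes at every order in $1/r$ and $\log r$. The shear need not be finite, and no genericity assumption is made. At order $1/r^3$ we obtain the ten logarithmic Newman-Penrose constants of Valiente Kroon, which confirms an expectation of Godazgar and Long. At order $1/r^n$ with $n\geq4$ there are $2(2n-1)$ further charges of Newman-Penrose type if and only if the permitted power of $\log r$ increases at that order. They are conserved in the full non-linear theory for arbitrary news, and every class other than the smooth one has infinitely many of them. Among the charges of Newman-Penrose type, only the first ten are invariant under all supertranslations.

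\section{Introduction}

If the metric of an isolated system has a smooth conformal extension to null infinity, its Weyl tensor peels and the metric can be expanded in powers of $1/r$ \cite{Bondi,Sachs}. This is too restrictive for gravitational scattering, which is expected to produce powers of $\log r$ as well \cite{Chr,KM,GLZ}. Expansions in both $1/r$ and $\log r$ are called polyhomogeneous. Chru\'sciel, MacCallum and Singleton showed that the Einstein equations can be solved formally in this setting and that the BMS group survives \cite{CMS}.

Linearised gravity has an infinite tower of conserved quantities at null infinity, ten of which persist in smooth non-linear spacetimes \cite{NP}. Valiente Kroon found logarithmic versions of these ten Newman-Penrose constants, first for polyhomogeneous spacetimes with finite shear \cite{VK1} and then in general \cite{VK2}. In the smooth case, the constants appear at order $1/r^3$ in the expansion of the standard and dual BMS charges \cite{GGP1,GGP2} (see Ref.\ \cite{CM} for the linear theory). Godazgar and Long extended this identification to finite shear, and classified the charges up to order $1/r^3$ for generic data \cite{GL}. They left two questions open. Does the identification hold when the shear is not finite? Are there conserved charges further down the $1/r$-expansion?

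Parts of the second question have been answered since. For smooth spacetimes, Macaulay found the linear tower among the subleading charges at all orders, and showed that its higher members are neither supertranslation invariant nor non-linearly conserved \cite{Mac}. Modified Newman-Penrose charges of arbitrary multipole order are known for non-peeling linear fields on Schwarzschild \cite{GK,KM}. In one finite-shear class, Geiller, Laddha and Zwikel gave evolution equations for the two highest logarithms at each order, which turn out to be linear, and noted that they integrate to conserved quantities \cite{GLZ}.

Here we answer both questions for all polyhomogeneous vacuum spacetimes. We sort them into classes labelled by integers $d_n$, which bound the power of $\log r$ at order $1/r^n$ (see Section \ref{sec:notation}). Some coefficients of the metric do not evolve at all and so give charges trivially. We prove that the remaining conserved subleading charges are exactly the following.
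\begin{itemize}
\item In every class there are ten charges at order $r^{-3}\log^{d_3}r$, with supertranslation parameter an $\ell=2$ harmonic. Up to non-evolving terms they are the constants of Ref.\ \cite{VK2}. They are invariant under all supertranslations.
\item For each $n\geq4$ with $d_n>d_{n-1}$ there are $2(2n-1)$ charges at order $r^{-n}\log^{d_n}r$, with parameter an $\ell=n-1$ harmonic. They are constant in retarded time in every Bondi frame but, like angular momentum, they depend on the origin of the frame.
\end{itemize}
The list is complete however the non-linear terms are divided between the integrable and non-integrable pieces of the charges. This freedom matters, because the charges of the second family need non-linear corrections in general. We construct these corrections to all orders. They vanish in the class of Ref.\ \cite{GLZ}, where the conservation laws can be read off from equation (2.9) of that paper. As in Refs.\ \cite{CMS,VK2,GL}, we work with formal expansions and do not address convergence.

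We use three ideas from earlier work. Barnich, Mao and Ruzziconi remarked that subleading charges are controlled by one component of the symplectic current \cite{BMR}, and we turn this into a closed formula. Valiente Kroon observed that the highest logarithms evolve like the coefficients of a smooth spacetime \cite{VK2}. The use of the mass aspect as an obstruction to conservation is due, in the smooth case, to Macaulay \cite{Mac}.

Section \ref{sec:prelim} defines the classes and describes the Einstein equations and the action of supertranslations. Sections \ref{sec:standard} and \ref{sec:dual} give the standard and dual charges to all orders. Section \ref{sec:conserved} contains the classification, and Section \ref{sec:NP} makes the comparison with the constants of Ref.\ \cite{VK2}.

\section{Preliminaries}\label{sec:prelim}

In Bondi coordinates $(u,r,x^I)$ the metric is
\begin{equation}\label{metric}
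ds^2=-Fe^{2\beta}du^2-2e^{2\beta}du\,dr+r^2h_{IJ}(dx^I-C^Idu)(dx^J-C^Jdu),
\end{equation}
where $h_{IJ}$ has the same determinant as the unit round metric $\omega_{IJ}$. Writing $\gamma_{IJ}$ for the $\omega$-trace-free part of $h_{IJ}$, we have
\begin{equation}\label{hgamma}
h_{IJ}=\kappa\,\omega_{IJ}+\gamma_{IJ},\qquad h^{IJ}=\kappa\,\omega^{IJ}-\gamma^{IJ},\qquad \kappa=\big(1+\tfrac12\gamma\cdot\gamma\big)^{1/2}.
\end{equation}
Here $h^{IJ}$ is the inverse of $h_{IJ}$, all other sphere indices are moved with $\omega$, and a dot denotes full contraction. We set $U^I=rC^I$ and expand
\begin{equation}\label{expansion}
\gamma=\sum_{j\geq1}\frac{\gamma_j}{r^j},\qquad \beta=\sum_{j\geq2}\frac{\beta_j}{r^j},\qquad U=\sum_{j\geq1}\frac{U_j}{r^j},\qquad F=1+\sum_{j\geq1}\frac{V_j}{r^j}.
\end{equation}
The coefficients are polynomials in $z=\log r$ that depend smoothly on $(u,x^I)$. In Ref.\ \cite{GL}, $\gamma_1,\dots,\gamma_4$ are called $B,C,D,E$, while $V_1$ is $F_0$ and $U_2$ is $C_1$. Finite shear means $\pz\gamma_1=0$, which we do not assume.

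\subsection{Notation and classes of spacetimes}\label{sec:notation}

For any series $X$, we write $X_j$ for the coefficient of $r^{-j}$ and $X_{j,k}$ for that of $r^{-j}z^k$. The degree in $z$ is denoted by $\#$, with $\#0=-1$. The operator $\vt=r\partial_r$ acts on $X_j$ as $\pz-j$. For $c\neq0$ the operator $\pz-c$ is invertible on polynomials and preserves the degree. The covariant derivative of $\omega$ is $D_I$, $\Box=D^ID_I$, and $\langle IJ\rangle$ denotes the symmetric $\omega$-trace-free part. Tensor harmonics are reviewed in Appendix \ref{app:sh}.

Let $d=(d_1,d_2,\dots)$ be a sequence of non-negative integers such that
\begin{equation}\label{super}
d_{i+j}\geq d_i+d_j,
\end{equation}
and put $d_0=0$. In particular, $d$ is non-decreasing. The class $\cP(d)$ consists of the formal vacuum solutions \eqref{metric}--\eqref{expansion} with
\begin{equation}\label{class}
\#\gamma_2\leq d_2-1,\qquad \#\gamma_j\leq d_j\quad(j\neq2).
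\end{equation}
Condition \eqref{super} makes room for the logarithms generated by products, and the shift at $j=2$ for the one generated in $U_2$. We shall see that \eqref{class} is preserved by evolution and by supertranslations. Every polyhomogeneous solution therefore lies in a smallest class, given on any cut by
\begin{equation}\label{least}
\begin{gathered}
d_1=\max\{0,\#\gamma_1\},\qquad d_2=\max\{\#\gamma_2+1,2d_1\},\\
d_n=\max_{0<i<n}\{\#\gamma_n,\ d_i+d_{n-i}\}\quad(n\geq3).
\end{gathered}
\end{equation}
The smooth class is $d=0$. Ref.\ \cite{GL} treats $d_1=0$, with $d_2=N_C+1$ and $d_3=N_D$ in its notation. The class of Ref.\ \cite{GLZ} is $d_j=j-1$, and the smallest class that allows $\gamma_2\neq0$ is $d_j=\lfloor j/2\rfloor$.

\subsection{Einstein equations}

Let $\hD_I$ and $\hat R$ be the covariant derivative and scalar curvature of $h_{IJ}$, and put $A^I=(\vt-1)U^I$. In our variables the main vacuum equations, (28)--(30) and (32) of Ref.\ \cite{MW}, are
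\begin{align}
\vt\beta&=\tfrac1{16}h^{IK}h^{JL}\,\vt h_{IJ}\,\vt h_{KL},\label{Ebeta}\\
(\vt+2)\big(e^{-2\beta}h_{IJ}A^J\big)&=2(\vt-2)D_I\beta-h^{JK}\hD_J(\vt h_{IK}),\label{EU}\\
2e^{-2\beta}(\vt+1)F&=\hat R-2e^{-\beta}h^{IJ}\hD_I\hD_Je^\beta+e^{-2\beta}\hD_I(\vt+3)U^I\notag\\
&\qquad-\tfrac12e^{-4\beta}h_{IJ}A^IA^J,\label{EF}\\
E_{\langle IJ\rangle}&=\tfrac12\gamma_{IJ}\,h^{KL}E_{KL},\label{Eh}
\end{align}
where
\begin{align}
E_{IJ}={}&\vt(r\pu h_{IJ})-\tfrac12(\vt+1)(F\vt h_{IJ})-2e^\beta\hD_I\hD_Je^\beta+h_{IK}\hD_J(\vt+1)U^K\notag\\
&-\tfrac12e^{-2\beta}h_{IK}h_{JL}A^KA^L+\tfrac12\vt h_{IJ}\,\hD_KU^K+U^K\hD_K(\vt h_{IJ})\notag\\
&-\vt h_{IK}\big(h_{JL}h^{KM}\hD_MU^L-\hD_JU^K\big).\label{Edef}
\end{align}
At order $r^{-j}$ these equations determine, in turn,
\begin{equation*}
(\pz-j)\beta_j,\quad(\pz-j+2)(\pz-j-1)U_j,\quad(\pz-j+1)V_j,\quad(\pz-j)\pu\gamma_{j+1}.
\end{equation*}
The operators are invertible, except for those acting on $U_2$, $V_1$ and $\pu\gamma_1$. The last exception says that $\cN=\pu\gamma_1$, the news, is independent of $z$, and then $E_{IJ}$ has no term of order $r^0$. The \emph{free data} on a cut are the $\gamma_{j,k}$ together with $V_{1,0}$ and $U_{2,0}$. The two supplementary equations give $\pu V_{1,0}$ and $\pu U_{2,0}$. Any choice of free data on one cut and of $\cN(u,x^I)$ defines a formal solution \cite{CMS}.

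We give $\gamma_j$ weight $j$, $V_1$ weight 1 and $U_2$ weight 2. The news, $\omega$ and any supertranslation parameter have weight 0. An \emph{expression of weight $n$} is a finite sum of terms of total weight $n$, built from these fields using products, contractions, $D_I$, $\pz$ and $(\pz-c)^{-1}$ with $c\neq0$. By induction on $n$, the quantities $\beta_n$, $U_n$, $V_n$ and $\pu\gamma_{n+1}$ are expressions of weight $n$. For $n\geq1$ the news enters $\pu\gamma_{n+1}$ only through the right-hand side of \eqref{Eh}. It therefore appears at most linearly, and always with at least two factors of positive weight.

Write $\simeq$ for equality up to non-linear terms, and let $p=n-\pz$. Equations \eqref{EU} and \eqref{Eh} give
\begin{align}
(p-2)(p+1)\,U_{n\,I}&\simeq p\,D^J\gamma_{n\,IJ},\label{linU}\\
p\,\pu\gamma_{n+1\,IJ}&\simeq-(p-1)\big(\tfrac12p\,\gamma_{n\,IJ}+D_{\langle I}U_{n\,J\rangle}\big).\label{lingamma}
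\end{align}
For $n\neq2$ we can eliminate $U_n$. Using \eqref{eigen}, we find on harmonics of degree $\ell$ that
\begin{equation}\label{Lambda}
\pu\gamma_{n+1}\simeq\Lambda_\ell(p)\,\gamma_n,\qquad \Lambda_\ell(p)=-\frac{(p-1)(p-\ell-1)(p+\ell)}{2(p-2)(p+1)}.
\end{equation}
For $n=1$ there are no non-linear terms, so these equations are exact.

It remains to bound the degrees of $V_1$ and $U_2$. At order $r^{-1}$, equation \eqref{EF} reads $2\pz V_1=D^ID^J\gamma_{1\,IJ}+(\pz+2)D_IU_1^I$. With \eqref{linU}, this becomes
\begin{equation}\label{V1}
\pz\Big[V_1+(\pz+1)^{-1}(\pz-2)^{-1}D^ID^J\gamma_{1\,IJ}\Big]=0.
\end{equation}
At order $r^{-2}$, equation \eqref{EU} is
\begin{equation}\label{U2}
\pz(\pz-3)U_{2\,I}=-(\pz-2)D^J\gamma_{2\,IJ}+Z_I.
\end{equation}
Here, with $B=\gamma_1$, $B'=\pz B$ and $(\pz-2)\beta_2=\frac1{16}(B'-B)\cdot(B'-B)$,
\begin{align*}
Z_I={}&2(\pz-4)D_I\beta_2+\tfrac12(B'-B)\cdot D_IB+D_J\big(B^{JK}B'_{KI}\big)-\tfrac12D_I(B\cdot B')\\
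&-\pz\big[B_{IJ}(\pz-2)U_1^J\big].
\end{align*}
This is quadratic in $B$. When the inverse operators are expanded in powers of $\pz$, the terms without a $z$-derivative are $\frac14D_I(B\cdot B)-\frac12B\cdot D_IB=0$. Every surviving term thus contains a $z$-derivative, so that $\#Z\leq2d_1-1$ and $\#\pu Z\leq d_1-1$. Equations \eqref{V1} and \eqref{U2} now give
\begin{equation}\label{aspects}
\#V_1\leq d_1,\qquad\#U_2\leq d_2.
\end{equation}

In Appendix \ref{app:poly} we deduce that every expression $P$ of weight $n$ satisfies
\begin{equation}\label{top}
\#P\leq d_n,\qquad\#(P-P^\circ)\leq d_n-1.
\end{equation}
Here $P^\circ$ is the formula for the same quantity in a smooth spacetime, obtained by setting $\pz$ and $\gamma_2$ to zero, but evaluated on the $z$-dependent fields $\gamma_1,V_1,U_2,\gamma_3,\dots$.

\subsection{BMS group}

As in Ref.\ \cite{GL}, we consider the supertranslations. The generator with parameter $s(x^I)$ is
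\begin{equation}
\xi=s\,\pu+\frac{\eta^I}{r}\partial_I-\tfrac12\big(D_I\eta^I-U^ID_Is\big)\partial_r,\qquad(\vt-1)\eta^I=e^{2\beta}h^{IJ}D_Js.
\end{equation}
We write $\delta_sg=\cL_\xi g$, so that $\delta_1=\pu$. The angular components of this equation are
\begin{equation}\label{deltah}
r\,\delta_sh_{IJ}=s\,r\pu h_{IJ}+\cL_\eta h_{IJ}-\tfrac12\big(D_K\eta^K-U^KD_Ks\big)(\vt+2)h_{IJ}-2U^Kh_{K(I}D_{J)}s.
\end{equation}
Hence $\delta_s\gamma_{n+1}$ is an expression of weight $n$. Since $\eta_0^I=-D^Is$, the first variation is
\begin{equation}\label{deltaB}
\delta_s\gamma_{1\,IJ}=s\,\cN_{IJ}-2D_{\langle I}D_{J\rangle}s,
\end{equation}
which is independent of $z$. For $n=1$ and $n\geq3$ we substitute $\eta_n^I\simeq(p+1)^{-1}\gamma_n^{IJ}D_Js$ and \eqref{linU} into \eqref{deltah}, and use the identities \eqref{ids}. The result is
\begin{align}
\delta_s\gamma_{n+1\,IJ}\simeq s\,\pu\gamma_{n+1\,IJ}-\frac{p-1}{p+1}\Big[&D^Ks\,D_{\langle I}\gamma_{n\,J\rangle K}+\frac{p+2}{p-2}D^K\gamma_{n\,K\langle I}D_{J\rangle}s\notag\\
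&+\frac{p+2}{2}\,\gamma_{n\,IJ}\Box s\Big].\label{deltalin}
\end{align}
Equations \eqref{Lambda} and \eqref{deltalin} reduce to those of Ref.\ \cite{Mac} when $\pz=0$. For $n=1$, equation \eqref{deltalin} is exact and carries an overall factor $p-1=-\pz$. Together with \eqref{top}, this shows that
\begin{equation}\label{deltadeg}
\#\delta_s\gamma_2\leq d_1-1,\qquad\#\delta_s\gamma_{n+1}\leq d_n\quad(n\geq2).
\end{equation}
These bounds use \eqref{class} only for lower coefficients. Order by order, therefore, evolution and supertranslations preserve \eqref{class}.

\section{Standard BMS charges}\label{sec:standard}

Let $f_{ab}=\delta g_{ab}$ be a variation within $\cP(d)$, with trace $f$ and indices raised by $g$. The charge of Barnich and Brandt \cite{BB} on a sphere $S$ of constant $u$ and $r$ is
\begin{equation}\label{BB}
\nd\cQ_s=\frac1{8\pi G}\int_Sd\Omega\,r^2e^{2\beta}H^{ur}=\frac1{16\pi G}\int_Sd\Omega\sum_{n\geq0}\frac{\nd\cI_n}{r^n},
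\end{equation}
where
\begin{equation}
H^{ab}=\xi^{[b}\nabla^{a]}f-\xi^{[b}\nabla_cf^{a]c}+\xi_c\nabla^{[b}f^{a]c}+\tfrac12f\,\nabla^{[b}\xi^{a]}+\tfrac12f^{c[b}\big(\nabla^{a]}\xi_c-\nabla_c\xi^{a]}\big).
\end{equation}
The densities $\nd\cI_n$ are polynomials in $z$, defined up to divergences on the sphere. We are concerned with the subleading ones, $n\geq1$. These are fixed by $\partial_r\nd\cQ_s$, which is much easier to compute than the charge itself.

Define
\begin{equation}
\begin{gathered}
H_0^{ab}=H^{ab}-\tfrac12f^{c[b}(\cL_\xi g)^{a]}{}_c,\qquad K^{ab}=2\sqrt{-g}\,\nabla^{[b}\xi^{a]},\\
\Theta^a[\delta g]=\sqrt{-g}\,\big(g^{cd}\delta\Gamma^a_{cd}-g^{ac}\delta\Gamma^d_{cd}\big).
\end{gathered}
\end{equation}
Varying $K^{ab}$ at fixed $\xi$ shows that $2\sqrt{-g}\,H_0^{ab}=\delta K^{ab}-2\xi^{[b}\Theta^{a]}[\delta g]$. In vacuum, $\Theta^a[\cL_\xi g]=\partial_bK^{ab}$ and $\partial_a\Theta^a[\delta g]=0$. This gives the identity of Iyer and Wald \cite{IW},
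\begin{equation}\label{IW}
2\,\partial_b\big(\sqrt{-g}\,H_0^{ab}\big)=\delta\Theta^a[\delta_sg]-\delta_s\Theta^a[\delta g].
\end{equation}
The right-hand side is the symplectic current, in which the two variations are treated as commuting.

A variation that preserves the form \eqref{metric} has $f^u{}_c=2\,\delta\beta\,\delta^u_c$. The same holds for $\cL_\xi g$, with $\delta_s\beta$ in place of $\delta\beta$. The two terms in $f^{c[r}(\cL_\xi g)^{u]}{}_c$ therefore cancel, and $H^{ur}=H_0^{ur}$. To evaluate $\Theta^u$, we use $g^{uu}=g^{uI}=0$, $g^{ur}=-e^{-2\beta}$ and
\begin{equation}
\Gamma^u_{rc}=0,\qquad\Gamma^u_{IJ}=\tfrac12e^{-2\beta}\partial_r(r^2h_{IJ}),\qquad\Gamma^d_{rd}=\frac2r+2\partial_r\beta.
\end{equation}
These give
\begin{equation}
\Theta^u[\delta g]=\sqrt\omega\,\Big[\delta\big(2r^2\partial_r\beta-4r\beta\big)-\tfrac12r^2\,\delta h^{IJ}\partial_rh_{IJ}\Big].
\end{equation}
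The first term is a total variation and drops out of \eqref{IW}. For symmetric tensors, put $(X,Y)=X\cdot Y-\Tr X\Tr Y$. Then \eqref{hgamma} implies $\delta h^{IJ}Y_{IJ}=-(\delta h,Y)$. Integrating the $u$-component of \eqref{IW} over $S$, we obtain the exact relation
\begin{equation}\label{radial}
\partial_r\nd\cQ_s=\frac1{32\pi G}\int_Sd\Omega\,r^2\Big[(\delta_sh,\partial_r\delta h)-(\delta h,\partial_r\delta_sh)\Big].
\end{equation}
Comparing coefficients gives, for every $n\geq1$,
\begin{equation}\label{In}
\nd\cI_n=\tfrac12(\pz-n)^{-1}\sum_{\substack{i+j=n+2\\ i,j\geq1}}\Big[\big(\delta_sh_i,(\pz-j)\delta h_j\big)-\big(\delta h_j,(\pz-i)\delta_sh_i\big)\Big].
\end{equation}

By \eqref{deltaB}, the term with $i=1$ equals $\frac12\delta_s\gamma_1\cdot\delta\gamma_{n+1}$. For $i\geq2$, $\delta_sh_i$ has positive weight. It therefore vanishes on the \emph{Minkowski background}, where all free data and the news are zero. On that background,
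\begin{equation}\label{Inlin}
\nd\cI_n=-D^ID^Js\;\delta\gamma_{n+1\,IJ}.
\end{equation}

\section{Dual BMS charges}\label{sec:dual}

The dual charge of Ref.\ \cite{GGP2} is
\begin{equation}
\nd\widetilde\cQ_s=\frac1{32\pi G}\int_Sf_{bc}\,(\cL_\xi g)_a{}^c\,dx^a\wedge dx^b=\frac1{16\pi G}\int_Sd\Omega\sum_{n\geq0}\frac{\nd\widetilde\cI_n}{r^n}.
\end{equation}
Both variations have vanishing $rI$ components, and $g^{uu}=g^{uI}=0$. Only angular components contribute, and the integrand is $r^2\epsilon^{IJ}h^{KL}\delta_sh_{IK}\delta h_{JL}\,d\Omega$, where $\epsilon_{\theta\phi}=\sin\theta$.

Let $\widetilde X^{IJ}=X_K{}^I\epsilon^{JK}$ be the twist of a symmetric trace-free tensor, and substitute \eqref{hgamma}. A product of an odd number of symmetric trace-free $2\times2$ matrices is symmetric, so only the terms with two such factors survive:
\begin{equation}
\epsilon^{IJ}h^{KL}\delta_sh_{IK}\delta h_{JL}=\kappa\,\delta_s\gamma\cdot\delta\widetilde\gamma-\delta_s\kappa\;\gamma\cdot\delta\widetilde\gamma-\delta\kappa\;\delta_s\gamma\cdot\widetilde\gamma.
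\end{equation}
The form $X\cdot\widetilde Y$ is antisymmetric on a two-dimensional space, which implies
\[
(\gamma\cdot X)\,\gamma\cdot\widetilde Y+(\gamma\cdot Y)\,X\cdot\widetilde\gamma=(\gamma\cdot\gamma)\,X\cdot\widetilde Y.
\]
Using also $2\kappa\,\delta\kappa=\gamma\cdot\delta\gamma$, we find
\begin{equation}\label{dualexact}
\nd\widetilde\cQ_s=\frac1{32\pi G}\int_Sd\Omega\,\frac{r^2}{\kappa}\,\delta_s\gamma\cdot\delta\widetilde\gamma,\qquad\nd\widetilde\cI_n=\tfrac12\big(\kappa^{-1}\delta_s\gamma\cdot\delta\widetilde\gamma\big)_{n+2}.
\end{equation}
On the Minkowski background this reduces to
\begin{equation}\label{duallin}
\nd\widetilde\cI_n=-D^ID^Js\;\delta\widetilde\gamma_{n+1\,IJ}.
\end{equation}

\section{Conserved charges}\label{sec:conserved}

We treat the two towers together. Consider a finite combination of their coefficients,
\begin{equation}\label{q}
\nd q=\sum_{n\geq1}\sum_k\int_Sd\Omega\,\Big(\nd\cI_{n,k}[s_{nk}]+\nd\widetilde\cI_{n,k}[s'_{nk}]\Big),
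\end{equation}
where each term has its own supertranslation parameter. By \eqref{Inlin} and \eqref{duallin}, on the Minkowski background $\nd q$ is the variation of
\begin{equation}\label{Qlin}
Q_{\rm lin}=\sum_{n,k}\int_Sd\Omega\;T_{nk}\cdot\gamma_{n+1,k}.
\end{equation}
Here $T_{nk}$ is the twist of $D_{\langle I}D_{J\rangle}s'_{nk}$ minus $D_{\langle I}D_{J\rangle}s_{nk}$. Every symmetric trace-free tensor arises in this way, and its part of degree $\ell\geq2$ comes from the parts of degree $\ell$ of the parameters. We let $k$ run over the powers of $z$ allowed in $\gamma_{n+1}$, since the others do not contribute to \eqref{Qlin}.

The splitting $\nd q=\delta Q+\nd q^{(non\text{-}int)}$ is ambiguous. We require only that the non-integrable piece vanish on the Minkowski background, as it does in Ref.\ \cite{GL}. An \emph{integrable piece} is thus any smooth functional $Q$ of finitely many free data, without explicit $u$-dependence, whose linear part is $Q_{\rm lin}$. It need not be polynomial, or local on the sphere. It is \emph{conserved} if $\pu Q=0$ for every solution in $\cP(d)$, whatever the news.

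In Refs.\ \cite{GGP1,GGP2,GL}, a charge with parameter $s$ is tested by evaluating its non-integrable piece on the variation $\delta=\delta_s$. The expressions \eqref{In} and \eqref{dualexact} are antisymmetric under $\delta\leftrightarrow\delta_s$, so they vanish on this variation. For a single parameter $s$ and any splitting, it follows that
\begin{equation}\label{flux}
\nd q^{(non\text{-}int)}\big|_{\delta=\delta_s}=-\delta_sQ.
\end{equation}
A supertranslation invariant $Q$ therefore passes this test automatically.

\subsection{Charges from non-evolving coefficients}\label{sec:trivial}

By \eqref{deltadeg}, the tensors $\gamma_{2,k}$ with $k\geq d_1$, and $\gamma_{n+1,k}$ with $n\geq2$ and $k>d_n$, are pointwise invariant under all supertranslations. The corresponding terms of \eqref{Qlin} are conserved and invariant for arbitrary $T_{nk}$.

\subsection{Charges at $\mathcal O(r^{-3})$}\label{sec:r3}

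In a smooth spacetime, the variation of $\gamma_4$ is a divergence \cite{NP,GGP1}. Setting $C_{IJ}$ and $\pz$ to zero in the formulae for $\pu E_{IJ}$ and $\delta E_{IJ}$ in Section 2 of Ref.\ \cite{GL} gives $(\delta_s\gamma_{4\,IJ})^\circ=D^KW_{IJK}$, where
\begin{align}
W_{IJK}={}&-\tfrac12s\,D_{\langle I}\gamma_{3\,J\rangle K}-\tfrac52\gamma_{3\,K\langle I}D_{J\rangle}s+\tfrac5{32}s\,B^2D_{\langle I}B_{J\rangle K}\notag\\
&+B_{K\langle I}\Big(\tfrac12s\,U_{2\,J\rangle}-\tfrac18s\,D_{J\rangle}B^2+\tfrac5{32}B^2D_{J\rangle}s\Big),
\end{align}
with $B=\gamma_1$ and $B^2=B\cdot B$. Since $\delta_s\gamma_4$ has weight 3, equation \eqref{top} shows that in every class
\begin{equation}\label{deltaE}
\delta_s(\gamma_{4,d_3})_{IJ}=D^K\big(W_{IJK}\big|_{z^{d_3}}\big),
\end{equation}
where $W$ is evaluated on the $z$-dependent fields.

Each term of $W$ is totally symmetric and trace-free. If $T$ is a tensor harmonic of degree 2, the totally symmetric trace-free part of $D_KT_{IJ}$ vanishes. Both facts are explained in Appendix \ref{app:sh}. Contracting \eqref{deltaE} with $T$ and integrating by parts therefore gives zero, for every $s$. We conclude that the ten charges
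\begin{equation}\label{Q3}
Q_3[T]=\int_Sd\Omega\;T\cdot\gamma_{4,d_3},\qquad T\text{ of degree }2,
\end{equation}
are conserved and supertranslation invariant, whether or not the shear is finite. Five are standard charges and five are dual. By \eqref{flux}, their non-integrable pieces vanish in the sense of Ref.\ \cite{GL}.

\subsection{Charges at $\mathcal O(r^{-n})$ for $n\geq4$}\label{sec:tower}

Call $j\geq1$ a \emph{jump} if $d_j>d_{j-1}$. We construct conserved charges at every jump $n\geq4$. The non-linear terms in the evolution of $\gamma_{n+1,d_n}$ need not be orthogonal to the harmonics of degree $n-1$. We shall show that they are orthogonal up to a total $u$-derivative.

Denote the highest coefficients by
\begin{equation}
a_1=\gamma_{1,d_1},\qquad a_2=U_{2,d_2},\qquad a_j=\gamma_{j,d_j}\quad(j\geq3).
\end{equation}
We need two properties of jumps.

First, \emph{if $j$ is a jump then $\pu a_j=0$}. For $j=1$ this holds because $\pu\gamma_1$ is independent of $z$. For $j\geq3$ it follows from $\#\pu\gamma_j\leq d_{j-1}$. For $j=2$, differentiate \eqref{U2} with respect to $u$. The right-hand side then has degree at most $d_1-1$, so $\#\pu U_2\leq d_1<d_2$.

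Second, \emph{if a jump $j$ is a sum $j_1+\dots+j_\nu$ of positive integers with $d_{j_1}+\dots+d_{j_\nu}=d_j$, then each $j_i$ is a jump}. Indeed, if $d_{j_1}=d_{j_1-1}$, then \eqref{super} gives $d_j=d_{j_1-1}+d_{j_2}+\dots+d_{j_\nu}\leq d_{j-1}$, a contradiction.

For each jump $j$, put $b_1=\gamma_{2,d_1-1}$ if $j=1$ and $b_j=\gamma_{j+1,d_j}$ otherwise. Its evolution equation has the form
\begin{equation}\label{clock}
\pu b_j=L_ja_j+R_j.
\end{equation}
By \eqref{lingamma} and \eqref{Lambda}, the linear operators are
\begin{equation}
L_1=\tfrac14d_1\,\ell(\ell+1),\qquad(L_2a)_{IJ}=-\tfrac12D_{\langle I}a_{J\rangle},\qquad L_j=\Lambda_\ell(j)\quad(j\geq3).
\end{equation}
We have $R_1=0$. For $j\geq2$, equation \eqref{top} shows that $R_j$ is the coefficient of $z^{d_j}$ in the non-linear part of $(\pu\gamma_{j+1})^\circ$. A monomial whose factors have positive weights $j_1,\dots,j_\nu$ contributes only if $\sum d_{j_i}=d_j$, and then only through the highest coefficient of each factor. All the $j_i$ are then jumps. In particular, $V_1$ contributes only if $d_1>0$, in which case \eqref{V1} gives $V_{1,d_1}=\frac12D^ID^Ja_{1\,IJ}$. Thus every term of $R_j$ is a rotationally covariant multilinear function of $u$-independent fields $a_{j_1},\dots,a_{j_\nu}$, with $\nu\geq2$ and $\sum j_i=j$, and possibly of one factor $\cN=\pu\gamma_{1,0}$.

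In each case the kernel of $L_j$ consists of the harmonics of degree $j-1$. For $j=1$ there are none, and for $j=2$ they are the conformal Killing vectors. Let $\Pi_j$ be the projection onto this kernel. Inverting $L_j$ on the other harmonics gives a rotationally covariant operator $G_j$, continuous on smooth tensors, with $G_jL_j=1-\Pi_j$. Equation \eqref{clock} then implies
\begin{equation}\label{reduce}
(1-\Pi_j)a_j=\pu(G_jb_j)-G_jR_j.
\end{equation}

Now let $M(a_{j_1},\dots,a_{j_\nu})$ be any continuous, rotationally covariant multilinear function with values in the symmetric trace-free tensors. Suppose that $\nu\geq2$, that all $j_i$ are jumps and that $\sum j_i=n$. We claim that
\begin{equation}\label{claim}
M=\pu K+(\text{harmonics of degree at most }n-2),
\end{equation}
where $K$ is a polynomial in the free data with no constant or linear term.

The proof is by downward induction on $\nu$. For $\nu>n$ there is nothing to prove. Suppressing the labels on $\Pi$, we have by multilinearity
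\begin{equation}\label{telescope}
M=M(\Pi a_{j_1},\dots,\Pi a_{j_\nu})+\sum_{i=1}^\nu M\big(\Pi a_{j_1},\dots,\Pi a_{j_{i-1}},(1-\Pi)a_{j_i},a_{j_{i+1}},\dots,a_{j_\nu}\big).
\end{equation}
By the addition of angular momenta, the first term contains only degrees up to
\[
\sum_i(j_i-1)=n-\nu\leq n-2.
\]
In each of the other terms we substitute \eqref{reduce} in the $i$th slot. The remaining slots are independent of $u$. Hence $\pu(G_{j_i}b_{j_i})$ produces a total $u$-derivative, and so does any term of $R_{j_i}$ that contains $\cN$. The other terms of $R_{j_i}$ produce functions of the same kind as $M$, with the same total weight $n$ and more than $\nu$ arguments. The induction hypothesis applies to them, which proves \eqref{claim}.

Finally, let $n\geq4$ be a jump. The terms of $R_n$ that contain $\cN$ are total $u$-derivatives, and \eqref{claim} applies to the rest. There is therefore a polynomial $K_n$, at least quadratic in the free data, such that $R_n-\pu K_n$ contains only degrees $\ell\leq n-2$. The tensor $L_na_n$ has no part of degree $n-1$. By \eqref{clock}, the $2(2n-1)$ charges
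\begin{equation}\label{Qn}
Q_n[T]=\int_Sd\Omega\;T\cdot\big(\gamma_{n+1,d_n}-K_n\big),\qquad T\text{ of degree }n-1,
\end{equation}
are exactly conserved. Since $K_n$ is at least quadratic, they are integrable pieces of the standard and dual charges at order $r^{-n}z^{d_n}$.

If $d_n>d_i+d_{n-i}$ for all $0<i<n$, as in the class of Ref.\ \cite{GLZ}, then $R_n=0$ and we may take $K_n=0$. In general $K_n$ contains the operators $G_j$, which are non-local on the sphere.

As an example, take $d_j=\lfloor j/2\rfloor$, for which the jumps are the even integers. Equation \eqref{U2} gives $a_{2\,I}=-\frac23D^J\gamma_{2\,IJ}$, so that $\Pi_2a_2=0$. Also $R_2=0$, and the only contribution to $R_4$ comes from the term in \eqref{Edef} that is quadratic in $A^I$. It is $R_{4\,IJ}=-\frac98a_{2\langle I}a_{2\,J\rangle}$. Let $w_I$ be the solution of $D_{\langle I}w_{J\rangle}=-2(\gamma_{3,1})_{IJ}$ with no $\ell=1$ part. Then $\pu w=a_2$, and the first fourteen charges of the tower are
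\begin{equation}
Q_4[T]=\int_Sd\Omega\;T^{IJ}\Big((\gamma_{5,2})_{IJ}-\tfrac34\,w_I\,D^K\gamma_{2\,JK}\Big),\qquad T\text{ of degree }3.
\end{equation}

\subsection{Absence of further charges}\label{sec:nogo}

Suppose that \eqref{q} has a conserved integrable piece $Q$. We first linearise the equation $\pu Q=0$ about Minkowski spacetime, switching on only free data of weight $n$. The non-linear terms of $Q$ do not contribute, because the background is static. We find that
\begin{equation}\label{lincond}
\sum_k\int_Sd\Omega\;T_{nk}\cdot\pu\gamma_{n+1,k}=0
\end{equation}
for all solutions of the linearised equations.

Fix a tensor harmonic $Y$ of degree $\ell$. We determine the polynomials $y(z)$ for which the value $\pu\gamma_{n+1}=y(z)Y$ occurs.
\begin{itemize}
\item For $n=1$, $\Lambda_\ell(p)$ is $\pz$ times an invertible operator. All $y$ with $\#y\leq d_1-1$ occur.
\item For $n=2$, we use \eqref{linU} and \eqref{lingamma}. The data $\gamma_2=0$, $U_{2\,I}=D^JY_{IJ}$ give a non-zero constant $y$. For $1\leq k\leq d_2$, the data $\gamma_2=z^{k-1}Y$, $U_{2,0}=0$ give $U_{2\,I}=(-\frac2{3k}z^k+\dots)D^JY_{IJ}$, and hence a polynomial $y$ of degree exactly $k$. All $y$ with $\#y\leq d_2$ occur.
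\item For $n\geq3$, $\Lambda_\ell(p)$ is $n-1-\ell-\pz$ times an invertible operator. All $y$ with $\#y\leq d_n$ occur if $\ell\neq n-1$, and all $y$ with $\#y\leq d_n-1$ occur if $\ell=n-1$.
\end{itemize}
Apart from the terms of Section \ref{sec:trivial}, condition \eqref{lincond} therefore leaves only the tensors $T_{nd_n}$ with $n\geq3$, and forces them to have degree $n-1$.

Next suppose that $n\geq4$ is not a jump. Then $d_1=0$ by \eqref{super}, so the shear is finite. In this case the supplementary equations are \cite{GL}
\begin{equation}\label{supp}
\pu V_1=\tfrac14\,\cN\cdot\cN-\tfrac12D^ID^J\cN_{IJ},\qquad\pu U_{2,0}^I=\tfrac13D^IV_1+\dots,
\end{equation}
where the omitted terms involve only $\gamma_1$ and $\cN$, and are at most linear in $\cN$. Thus the evolution equations contain just one term quadratic in the news. The value of $\cN$ on a cut is arbitrary, so the derivative of $Q$ with respect to $V_1$ vanishes in every direction $\cN\cdot\cN$. By polarisation, it vanishes in every direction $\cN\cdot\cN'$. A partition of unity shows that any smooth function is a finite sum of such products. Hence $Q$ is independent of $V_1$.

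It follows that $Q$ has the same linear part $Q_{\rm lin}$ at each Schwarzschild solution, where $V_1=c$ is constant and the other free data vanish. We linearise $\pu Q=0$ about this solution, with perturbation
\[
\gamma_{n-1}=z^{d_n}\,T_{nd_n}.
\]
This is allowed by \eqref{class}, because $n-1\geq3$ and $d_{n-1}=d_n$. The resulting identity is polynomial in $c$. Its term linear in $c$ has weight $n$, so it comes from $\pu\gamma_{n+1}$ alone. The function $F$ does not appear in \eqref{Ebeta} or \eqref{EU}, and it enters \eqref{Edef} only through $-\frac12(\vt+1)(F\vt h)$. The term linear in $c$ in $\pu\gamma_{n+1}$ is therefore
\begin{equation}
\frac c2\,(\pz-n)^{-1}(\pz-n+1)^2\gamma_{n-1}=-\frac{(n-1)^2}{2n}\,c\,z^{d_n}\,T_{nd_n}+(\text{lower powers of }z).
\end{equation}
We already know that $T_{nk}=0$ for $k<d_n$. Hence $\int d\Omega\,T_{nd_n}\cdot T_{nd_n}=0$, and $T_{nd_n}$ vanishes.

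Finally, suppose that $Q$ is also invariant under spatial translations, so that $\delta_tQ=0$ for all $\ell=1$ harmonics $t$. Translations fix the Minkowski background, so we may linearise this condition too. For $n\geq4$, take $\gamma_n=z^{d_n}Y$ with $Y$ of degree $n-2$. We find that $T_{nd_n}$ is orthogonal to the right-hand side of \eqref{deltalin}, evaluated with $s=t$, $p=n$ and $\gamma_n=Y$. In Appendix \ref{app:sh} we show that the parts of degree $n-1$ of these tensors span all harmonics of that degree. Hence $T_{nd_n}=0$ for every $n\geq4$.

We can now state the classification. \emph{The combination \eqref{q} has a conserved integrable piece on $\cP(d)$ if and only if each non-zero $T_{nk}$ is of one of the following types:
\begin{enumerate}
\item[\rm(i)] $n=1$ and $k\geq d_1$, or $n\geq2$ and $k>d_n$, with $T_{nk}$ arbitrary;
\item[\rm(ii)] $n=3$ and $k=d_3$, with $T_{nk}$ of degree $2$;
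\item[\rm(iii)] $n\geq4$, $d_n>d_{n-1}$ and $k=d_n$, with $T_{nk}$ of degree $n-1$.
\end{enumerate}
The integrable piece can also be chosen invariant under spatial translations if and only if type {\rm(iii)} is absent. In that case it can be chosen invariant under all supertranslations.}

The listed charges are functionally independent, since their linear parts are independent components of the free data. If some $d_j$ is positive, then $d$ is unbounded by \eqref{super}. Every class except the smooth one therefore has infinitely many charges of type (iii).

The classification also settles the test of Ref.\ \cite{GL} at all orders. There, adding a harmonic $t$ with $\ell\leq1$ to $s$ changes neither the integrable piece nor the outcome of the test. By \eqref{flux}, a fixed $Q$ that passes the test for all such $s+t$ satisfies $\delta_tQ=0$. In this sense, the charges that pass are precisely those of types (i) and (ii).

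\section{Relation to the Newman-Penrose formalism}\label{sec:NP}

The constants of Ref.\ \cite{VK2} are defined using an affine parameter $\lambda$ and a dyad $\hat m^I/r$ that is parallel along the outgoing rays. In terms of the Bondi metric,
\begin{equation}
\lambda=r\big[1+(\vt+1)^{-1}(e^{2\beta}-1)\big],\qquad\vt\hat m^I=-\tfrac12h^{IJ}(\vt h_{JK})\,\hat m^K,
\end{equation}
where $\hat m^I$ tends to the dyad $m^I$ of Appendix \ref{app:sh}. The difference $\lambda-r$ tends to zero, which corresponds to the choice of origin in Ref.\ \cite{VK2}. The optical equation for the shear gives
\begin{equation}\label{Psi0}
\Psi_0=-\frac1{2r^2}\,\partial_\lambda\big(r^2\hat m^I\hat m^J\partial_\lambda h_{IJ}\big)=\sum_{j\geq3}\frac{\Psi_0^j(\log\lambda)}{\lambda^j}.
\end{equation}
Let $N_j=\#\Psi_0^j$, and let $\Psi_0^{6,X}$ be the coefficient of $\log^X\lambda$ in $\Psi_0^6$. The logarithmic Newman-Penrose constants are\footnote{Ref.\ \cite{VK2} assigns degree $-\infty$ to the zero polynomial, whereas we use $-1$. The value of $X$ is the same unless $\Psi_0^3=0$. In that case both conventions give $X=N_5$ under the assumption $N_5>N_4$ of Ref.\ \cite{GL}.}
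\begin{equation}\label{VK}
\mathcal G_m=\int_Sd\Omega\;{}_2\bar Y_{2m}\,\Psi_0^{6,X},\qquad X=\max\{N_5,\ 3N_3+3,\ N_3+N_4+2\}.
\end{equation}

We now write $z$ for the argument of $\Psi_0^j$ as well. Expanding \eqref{Psi0} gives
\begin{equation}\label{Psij}
\Psi_0^{j+2}=-\tfrac12(\pz-j)(\pz-j+1)\,\gamma_{j\,++}+\Xi_j,
\end{equation}
where $\gamma_{++}=\gamma_{IJ}m^Im^J$. The remainder $\Xi_j$ is a non-linear polynomial of weight $j$ in the $\gamma_{i\,++}$, their complex conjugates and their $z$-derivatives. It has spin weight 2 and contains no angular derivatives, so each of its terms has an odd number of factors. Thus $\Xi_1=\Xi_2=0$, $\Xi_3$ is cubic in $\gamma_1$, and $\Xi_4$ is quadratic in $\gamma_1$ and linear in $\gamma_2$.

Take the smallest class \eqref{least} that contains the given spacetime. Equation \eqref{Psij} gives $d_1=N_3+1$ and $d_2=\max\{N_4+1,2N_3+2\}$. Since $\#\Xi_3\leq3d_1\leq d_1+d_2$, it also gives
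\begin{equation}
d_3=\max\{N_5,\ d_1+d_2\}=X.
\end{equation}
The charges \eqref{Q3} therefore sit at the same power of the logarithm as \eqref{VK}. At that power,
\begin{equation}\label{Psi6}
\Psi_0^{6,X}=\Big[-6\gamma_{4,X}+\tfrac72(X+1)\gamma_{4,X+1}-\tfrac12(X+1)(X+2)\gamma_{4,X+2}\Big]_{++}+\Xi_{4,X}.
\end{equation}
The second and third terms are pointwise supertranslation invariant by Section \ref{sec:trivial}. So is the last, because \eqref{deltaB} and \eqref{deltadeg} imply
\[
\#\delta_s\Xi_4\leq\max\{d_1+d_2-1,\ 3d_1-1\}<X.
\]
It follows from Section \ref{sec:r3} that $\mathcal G_m$ is invariant under all supertranslations.

To identify $\mathcal G_m$ as a charge, extend the charges linearly to complex $s$ and take $s=\bar Y_{2m}$. We have
\[
\gamma^{IJ}-i\widetilde\gamma^{IJ}=2\gamma_{++}\bar m^I\bar m^J,\qquad\bar m^I\bar m^JD_ID_J\bar Y_{2m}=\sqrt6\;{}_2\bar Y_{2m}.
\]
Equations \eqref{Inlin}, \eqref{duallin} and \eqref{Psij} then give
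\begin{equation}
\int_Sd\Omega\;\Big[(\pz-3)(\pz-4)\big(\nd\cI_3-i\,\nd\widetilde\cI_3\big)\Big]_{z^X}=4\sqrt6\;\delta\mathcal G_m+\nd q^{(non\text{-}int)},
\end{equation}
where the last term vanishes on the Minkowski background. By \eqref{flux}, it also vanishes on every background in the class when $\delta=\delta_s$. The logarithmic Newman-Penrose constants of an arbitrary polyhomogeneous vacuum spacetime are thus subleading BMS charges, in the sense established for finite shear in Ref.\ \cite{GL}.

In the same way, \eqref{Psij} shows that the charges \eqref{Qn} are the real and imaginary parts of
\[
\int_Sd\Omega\;{}_2\bar Y_{n-1,m}\,\Psi_0^{n+3,d_n},
\]
up to normalisation, charges of type (i) and non-linear terms. They are logarithmic counterparts, in the full theory, of the higher members of the linear tower of Ref.\ \cite{NP}.

\appendix

\section{Polynomials in $z=\log r$}\label{app:poly}

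Here we prove \eqref{top}. On polynomials, and for $c\neq0$,
\begin{equation}
(\pz-c)^{-1}=-\sum_{i\geq0}c^{-i-1}\pz^i,
\end{equation}
where only finitely many terms contribute. Insert this into an expression $P$ of weight $n$ and apply the Leibniz rule. Then $P$ becomes a finite sum of monomials in $\gamma_j$, $V_1$, $U_2$ and their angular and $z$-derivatives. The coefficients are built from the fields of weight 0, and so are independent of $z$.

Consider a monomial whose factors have weights $j_1,\dots,j_\nu$, with sum $n$. By \eqref{class}, \eqref{aspects} and \eqref{super}, its degree is at most
\begin{equation}
d_{j_1}+\dots+d_{j_\nu}\leq d_n.
\end{equation}
The bound drops by at least one if the monomial contains a $z$-derivative or a factor of $\gamma_2$. The monomials that contain neither make up $P^\circ$. This proves both statements in \eqref{top}.

\section{Tensors and spherical harmonics on the 2-sphere}\label{app:sh}

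Let $m=(\partial_\theta-i\csc\theta\,\partial_\phi)/\sqrt2$, so that $\omega^{IJ}=2m^{(I}\bar m^{J)}$. Subscripts $+$ and $-$ denote contraction with $m$ and $\bar m$, performed after all covariant derivatives have been taken. Up to normalisation, $D_+$ and $D_-$ are the operators $\eth$ and $\bar\eth$.

A real symmetric trace-free tensor $X$ has $X_{+-}=0$ and is determined by $X_{++}$. Its twist satisfies $\widetilde X_{++}=iX_{++}$. Taking $++$ components verifies the identities
\begin{equation}\label{ids}
\begin{gathered}
X_{K\langle I}D_{J\rangle}D^Ks=\tfrac12X_{IJ}\Box s,\\
D^Ks\,D_KX_{IJ}=D^Ks\,D_{\langle I}X_{J\rangle K}+D^KX_{K\langle I}D_{J\rangle}s.
\end{gathered}
\end{equation}
For any vector $v$, the tensors $v_{\langle I}X_{J\rangle K}$ and $D_{\langle I}X_{J\rangle K}$ have only $+++$ and $---$ components. They are therefore totally symmetric and trace-free.

The tensor harmonics of degree $\ell\geq2$ are spanned by the tensors $D_{\langle I}D_{J\rangle}Y_{\ell m}$ and their twists. Equivalently, $X_{++}$ is a complex combination of the ${}_2Y_{\ell m}$. The real harmonics of degree $\ell$ form a space of dimension $2(2\ell+1)$, and they satisfy
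\begin{equation}\label{eigen}
D_{\langle I}D^KX_{J\rangle K}=-\tfrac12(\ell-1)(\ell+2)X_{IJ}.
\end{equation}
The map $v\mapsto D_{\langle I}v_{J\rangle}$ annihilates the vector harmonics of degree 1. For $\ell\geq2$ it maps those of degree $\ell$ bijectively onto the tensor harmonics of degree $\ell$. For $\ell=2$ we have $D_+X_{++}=0$, since there is no harmonic of spin weight 3 and degree 2.

It remains to prove the statement about translations used in Section \ref{sec:nogo}. Let $n\geq4$, let $t$ have degree 1, and let $\psi=Y_{++}$ have degree $\ell=n-2$. Since $\Box t=-2t$, the $++$ component of \eqref{deltalin} at $p=n$ is
\begin{equation}
\mathcal B(t,\psi)=\Lambda_{n-2}(n)\,t\psi-\frac{n-1}{n+1}\Big[D_-t\,D_+\psi+\frac{n+2}{n-2}\,D_+t\,D_-\psi-(n+2)\,t\psi\Big].
\end{equation}
This is rotationally covariant and complex linear in $\psi$. The span of its values is thus a rotationally invariant complex space, which does not change if we allow complex $t$. The spin-2 harmonics of degree $n-1$ form an irreducible complex representation. It therefore suffices to find one non-zero value of $\mathcal B$ of that degree.

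Take $t=\sin\theta\,e^{i\phi}$, for which $D_+D_+t=0$, $D_-D_+t=-t$ and $2D_+t\,D_-t=-t^2$. Let
\[
\psi=D_+D_+(t^\ell)=\ell(\ell-1)\,t^{\ell-2}(D_+t)^2.
\]
Differentiating, we find
\begin{equation}
D_-t\,D_+\psi=-\tfrac12(\ell-2)\,t\psi,\qquad D_+t\,D_-\psi=-\tfrac12(\ell+2)\,t\psi.
\end{equation}
Since $\Lambda_{n-2}(n)=-(n-1)^2/[(n-2)(n+1)]$, it follows that
\begin{equation}
\mathcal B(t,\psi)=\frac{(n-1)^2(2n-1)}{(n-2)(n+1)}\;t\psi.
\end{equation}
The product $t\psi$ is a non-zero multiple of $D_+D_+(t^{n-1})$, which has degree $n-1$. This completes the proof.

\begin{thebibliography}{99}

\bibitem{Bondi} H.~Bondi, M.~G.~J.~van der Burg and A.~W.~K.~Metzner, ``Gravitational waves in general relativity VII,'' Proc.\ Roy.\ Soc.\ Lond.\ A {\bf 269} (1962) 21.

\bibitem{Sachs} R.~K.~Sachs, ``Gravitational waves in general relativity VIII,'' Proc.\ Roy.\ Soc.\ Lond.\ A {\bf 270} (1962) 103.

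\bibitem{Chr} D.~Christodoulou, ``The global initial value problem in general relativity,'' in \emph{The Ninth Marcel Grossmann Meeting}, World Scientific (2002).

\bibitem{KM} L.~Kehrberger and H.~Masaood, ``The case against smooth null infinity V: Early-time asymptotics of linearised gravity around Schwarzschild for fixed spherical harmonic modes,'' arXiv:2401.04179.

\bibitem{GLZ} M.~Geiller, A.~Laddha and C.~Zwikel, ``Symmetries of the gravitational scattering in the absence of peeling,'' JHEP {\bf 12} (2024) 081, arXiv:2407.07978.

\bibitem{CMS} P.~T.~Chru\'sciel, M.~A.~H.~MacCallum and D.~B.~Singleton, ``Gravitational waves in general relativity XIV: Bondi expansions and the `polyhomogeneity' of Scri,'' Phil.\ Trans.\ Roy.\ Soc.\ Lond.\ A {\bf 350} (1995) 113.

\bibitem{NP} E.~T.~Newman and R.~Penrose, ``New conservation laws for zero rest-mass fields in asymptotically flat space-time,'' Proc.\ Roy.\ Soc.\ Lond.\ A {\bf 305} (1968) 175.

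\bibitem{VK1} J.~A.~Valiente Kroon, ``Conserved quantities for polyhomogeneous space-times,'' arXiv:gr-qc/9805094.

\bibitem{VK2} J.~A.~Valiente Kroon, ``Logarithmic Newman-Penrose constants for arbitrary polyhomogeneous spacetimes,'' arXiv:gr-qc/9812004.

\bibitem{GGP1} H.~Godazgar, M.~Godazgar and C.~N.~Pope, ``Subleading BMS charges and fake news near null infinity,'' arXiv:1809.09076.

\bibitem{GGP2} H.~Godazgar, M.~Godazgar and C.~N.~Pope, ``Tower of subleading dual BMS charges,'' arXiv:1812.06935.

\bibitem{CM} E.~Conde and P.~Mao, ``BMS supertranslations and not so soft gravitons,'' arXiv:1612.08294.

\bibitem{GL} M.~Godazgar and G.~Long, ``BMS charges in polyhomogeneous spacetimes,'' arXiv:2007.15672.

\bibitem{Mac} G.~Macaulay, ``Linear Newman-Penrose charges as subleading BMS and dual BMS charges,'' arXiv:2206.11097.

\bibitem{GK} D.~Gajic and L.~M.~A.~Kehrberger, ``On the relation between asymptotic charges, the failure of peeling and late-time tails,'' arXiv:2202.04093.

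\bibitem{BMR} G.~Barnich, P.~Mao and R.~Ruzziconi, ``BMS current algebra in the context of the Newman-Penrose formalism,'' arXiv:1910.14588.

\bibitem{MW} T.~M\"adler and J.~Winicour, ``Bondi-Sachs formalism,'' arXiv:1609.01731.

\bibitem{BB} G.~Barnich and F.~Brandt, ``Covariant theory of asymptotic symmetries, conservation laws and central charges,'' Nucl.\ Phys.\ B {\bf 633} (2002) 3.

\bibitem{IW} V.~Iyer and R.~M.~Wald, ``Some properties of Noether charge and a proposal for dynamical black hole entropy,'' Phys.\ Rev.\ D {\bf 50} (1994) 846.

\end{thebibliography}

\end{document}
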